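\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{defn}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Surv}{\Omega_{\mathrm{surv}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Ancestral types in supercritical multitype branching:\\
a short proof by time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

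\begin{document}
\maketitle

\begin{abstract}
Georgii and Baake proved that in a supercritical multitype Markov branching
process, almost surely on survival, the type histories of all but a
vanishing fraction of the living individuals have the statistics of one
stationary Markov chain. We give a short proof under the original hypothesis
of finite offspring means. After a random time change, the classical strong
law of large numbers yields the growth rate of the population directly in
continuous time, and a Chernoff bound shows that the atypical lineages
multiply at a smaller rate. No size-biased tree, large deviation principle
or limit theorem for branching processes is used. The method also gives
their theorems on time and population averages of ancestral types.
\end{abstract}

\section{Introduction}

A growing population with several types can be surveyed in two ways. One can
count the types of those alive, or one can ask each living individual for the
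types of its ancestors. In a supercritical branching process the answers
differ, because the second survey counts an ancestor once for each of its
descendants. The first survey leads to the left Perron--Frobenius
eigenvector $\pi$ of the mean semigroup; see \cite{AN,KLPP}. The second
involves the right eigenvector $h$ as well. It leads to the \emph{ancestral
distribution} $\alpha=(\pi_ih_i)_i$ and to a Markov chain with equilibrium
$\alpha$, the \emph{retrospective mutation chain}, which go back to
Jagers \cite{J} and Jagers and Nerman \cite{JN}.

Georgii and Baake \cite{GB} showed that these objects can be read off a
single family tree. Assuming no moments beyond the first, they proved that
the following holds almost surely on survival.
\begin{itemize}
\item For all but a vanishing fraction of the individuals alive at time $t$,
the empirical process of the types along the ancestral line approaches the
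law of the stationary retrospective mutation chain
(Theorem~\ref{evolution}). This is their main theorem.
\item The time average of the types along a typical line, and the population
average of the types of remote ancestors, both tend to $\alpha$
(Theorems~\ref{timeav} and~\ref{popav}).
\end{itemize}
Our purpose is to give a simpler proof of these results in the same
generality.

The proof in \cite{GB} compares the expected number of atypical lineages with
the actual size of the population, and we keep this plan. There, the first
quantity is estimated by means of a size-biased tree and the process-level
large deviation principle of Donsker and Varadhan. The second requires a law
of large numbers for subtrees along time skeletons, based on \cite{KLPP},
and the convergence of the type proportions. Continuity estimates for the
population and for the empirical process then lead from the skeletons to
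real time.

Later work on typical lineages, as far as we know it, does not shorten this
route. Harris and Roberts \cite{HR} transfer almost sure properties of a
spine to the population by a brief argument, but on the event that the
additive martingale has a positive limit. In the present model this is a
null event unless the offspring numbers have finite $N\log N$ moments. The
laws of large numbers in \cite{M,VZ} allow general type spaces and also ask
for more than first moments. The study of the critical case in \cite{BCMW}
again uses the Donsker--Varadhan principle.

Our proof has two ingredients. The first is the representation of the vector
$Z(t)$ of type counts by time-changed compound Poisson processes. It is due
to Lamperti \cite{L} for one type; see \cite[Ch.~6]{EK} and \cite{C} for
several types, and \cite{CN} for an application to mutations. Applying the
ordinary strong law to these processes, we find that $\int_0^tZ(s)\,ds$
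solves the linear differential equation of the mean, path by path, up to a
relative error $o(1)$. The growth rate follows at once
(Theorem~\ref{growth}). This observation is the main simplification. It is
related in spirit to the differential equation method for urns, by which
Zhang \cite{Z} obtains the convergence of proportions under first moments.
The second ingredient is the standard Chernoff bound, applied to blocks of
the ancestral line. Testing the empirical process against one function at a
time, we bound the number of atypical lineages at all real times in a single
step (Proposition~\ref{count}).

Section~\ref{sec:model} fixes the notation, Section~\ref{sec:results} states
the theorems, and Section~\ref{sec:timechange} describes the time change.
The main theorem is proved in Sections~\ref{sec:growth} and~\ref{sec:count}.
Section~\ref{sec:pop} is needed only for the population average.

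\section{The branching process and basic facts}\label{sec:model}

Our notation mostly follows \cite{GB}. The set $S$ of types is finite. After
an exponential lifetime with parameter $a_i>0$, an individual of type $i$ is
replaced by $N_{ij}$ children of type $j$, for each $j\in S$. The vector
$N_i=(N_{ij})_{j\in S}$ has law $p_i$ on $\ZZ_+^S$, and all lifetimes and
offspring vectors are drawn independently. The means $m_{ij}=\EE(N_{ij})$
are assumed to be finite and to form an irreducible matrix. The symbols
$\PP^i$ and $\EE^i$ refer to a population founded by one individual of
type~$i$.

Let $X(t)$ be the set of individuals alive at time $t$, taken
right-continuous in $t$, and let $\sigma(x)$ be the type of $x$. We put
$X_j(t)=\{x\in X(t):\sigma(x)=j\}$ and collect the numbers
$Z_j(t)=|X_j(t)|$ in a row vector $Z(t)$. For $s\le t$, the ancestor of
$x\in X(t)$ alive at time $s$ (possibly $x$ itself) is $x(s)$, and
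$X(y,t)=\{x\in X(t):x(s)=y\}$ is the set of descendants of $y\in X(s)$.
The survival event is $\Surv=\{Z(t)\neq0\text{ for all }t\}$. We write
$\|\cdot\|$ for the $\ell^1$-norm, $\ip{\cdot,\cdot}$ for the scalar product,
and $\delta_j$ for the Dirac measure at $j$, regarded as a row vector.

We take from \cite[Ch.~V.7]{AN} only the following basic facts. Almost
surely, each bounded time interval contains finitely many splits. Given the
history up to time $s$, the descendants of the individuals $y\in X(s)$ form
independent populations with laws $\PP^{\sigma(y)}$ (the \emph{branching
property}). The first moments are
\begin{equation}\label{mean}
\EE^i\big(Z_j(t)\big)=(e^{t\sA})_{ij},\qquad
\sA=(a_{ij}),\quad a_{ij}=a_i(m_{ij}-\delta_{ij}).
\end{equation}
If every individual is given one additional child of its own type, we obtain
a larger population whose size never decreases and, by \eqref{mean}, still
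has finite mean. Therefore
\begin{equation}\label{max}
\EE^i\Big(\max_{s\le t}|X(s)|\Big)<\infty\qquad\text{for all $i$ and $t$.}
\end{equation}

By the Perron--Frobenius theorem, $\sA$ has a real eigenvalue $\lambda$ with
strictly positive left and right eigenvectors $\pi$ and $h$. If these are
normalized by $\|\pi\|=\ip{\pi,h}=1$, then
\begin{equation}\label{PF}
e^{-\lambda t}(e^{t\sA})_{ij}\to h_i\pi_j\qquad\text{as }t\to\infty.
\end{equation}
\emph{Throughout we assume that $\lambda>0$}, and we set $\alpha_j=\pi_jh_j$.

\section{Results}\label{sec:results}

The three theorems below carry the same numbers as in \cite{GB}. The first
concerns the ancestors that lived $u$ time units before the present. For
$0<u<t$ and $X(t)\ne\varnothing$ let
\[
A^u(t)=\frac1{|X(t)|}\sum_{x\in X(t)}\delta_{\sigma(x(t-u))},
\qquad
\alpha^u_j=\pi_j\,e^{-\lambda u}\,\EE^j\big(|X(u)|\big).
\]

\begin{thm}[Population average]\label{popav}
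Let $i\in S$. Then, $\PP^i$-almost surely on $\Surv$, we have
$A^u(t)\to\alpha^u$ as $t\to\infty$ for every $u>0$, and
$\lim_{u\to\infty}\lim_{t\to\infty}A^u(t)=\alpha$.
\end{thm}

The second concerns the fractions of time that the line leading to
$x\in X(t)$ has spent in the various types,
\[
L^x(t)=\frac1t\int_0^t\delta_{\sigma(x(s))}\,ds .
\]
Here and below, spaces of probability measures carry the weak topology.

\begin{thm}[Time average]\label{timeav}
Let $i\in S$. Then
\[
\lim_{t\to\infty}\frac1{|X(t)|}\sum_{x\in X(t)}\delta_{L^x(t)}=\delta_\alpha
\qquad\text{$\PP^i$-almost surely on $\Surv$.}
\]
\end{thm}

The main theorem describes also the order and the timing of the types along
the line.

\begin{defn}
The \emph{retrospective mutation chain} is the continuous-time Markov chain
on $S$ whose generator $\sG$ has the entries
$g_{ij}=h_i^{-1}(a_{ij}-\lambda\delta_{ij})h_j$.
\end{defn}

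The eigenvector equations show that the rows of $\sG$ sum to zero and that
$\alpha\sG=0$. By \eqref{PF}, the transition probabilities satisfy
\begin{equation}\label{htransform}
(e^{t\sG})_{ij}=e^{-\lambda t}\,h_i^{-1}(e^{t\sA})_{ij}\,h_j\to\alpha_j
\qquad\text{as }t\to\infty.
\end{equation}

Let $\Sigma=D(\RR,S)$ be the space of two-sided c\`adl\`ag paths with the
Skorohod topology. This space is Polish, and its Borel sets are generated by
the coordinates. Its usual metric $d$, the two-sided version of that in
\cite[Sec.~3.5]{EK}, discounts remote times:
\begin{equation}\label{locality}
\sup\big\{d(\omega,\omega'):\ \omega=\omega'\text{ on }[-r,r]\big\}\to0
\qquad\text{as }r\to\infty.
\end{equation}
Let $\vartheta_s\omega=\omega(s+\cdot)$, and let $\cP_\Theta(\Sigma)$ be the
(metrizable) space of probability measures on $\Sigma$ that are invariant
under all $\vartheta_s$. We write $\bnu(f)=\int f\,d\bnu$. The law of the
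stationary retrospective mutation chain is denoted by
$\bmu\in\cP_\Theta(\Sigma)$.

For $x\in X(t)$ let $\omega^{x,t}\in\Sigma$ be the path of period $t$ with
$\omega^{x,t}(s)=\sigma(x(s))$ for $0\le s<t$. The \emph{empirical type
evolution process} of $x$ and its distribution over the population are
\[
R^x(t)=\frac1t\int_0^t\delta_{\vartheta_s\omega^{x,t}}\,ds
\ \in\cP_\Theta(\Sigma),
\qquad
\Gamma(t)=\frac1{|X(t)|}\sum_{x\in X(t)}\delta_{R^x(t)} .
\]

\begin{thm}[Typical ancestral type evolution]\label{evolution}
Let $i\in S$. Then
\begin{equation}\label{main}
\lim_{t\to\infty}\Gamma(t)=\delta_{\bmu}
\qquad\text{$\PP^i$-almost surely on $\Surv$.}
\end{equation}
More precisely, for every open neighbourhood $U$ of $\bmu$ there is a
constant $c>0$ such that
\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac1t\log\Gamma(t)\big(\cP_\Theta(\Sigma)\setminus U\big)
\le-c\qquad\text{$\PP^i$-almost surely on $\Surv$.}
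\end{equation}
\end{thm}

\begin{rem}
The theorem in \cite{GB} is \eqref{main}. Along time skeletons, the bound
\eqref{rate} is implicit in the proof given there. That paper also contains
the size-biased tree, a full large deviation principle and the $N\log N$
criterion of Kesten and Stigum. We neither use nor reprove these results.
\end{rem}

\section{Time change of the type counts}\label{sec:timechange}

The individuals of type $j$ split at total rate $a_jZ_j(t)$. Their splits
therefore occur at the constant rate $a_j$ if time is measured by $I_j(t)$,
where
\[
I(t)=\int_0^tZ(s)\,ds
\]
records the total time lived by each type. We recall the construction that
makes this precise.

Let $Y_j$, $j\in S$, be independent compound Poisson processes in $\ZZ^S$,
started at $0$. The Poisson points of $Y_j$ have intensity $a_j$, and its
increments at these points are distributed as $N_j-\delta_j$. Consider the
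equation
\begin{equation}\label{lamperti}
Z(t)=\delta_i+\sum_{j\in S}Y_j\big(I_j(t)\big).
\end{equation}
It is solved one event at a time. Suppose the solution has just arrived at
$z\in\ZZ_+^S\setminus\{0\}$, at time $T$, and let $\rho_j$ be the distance
from $I_j(T)$ to the next Poisson point of $Y_j$. Since $I_j$ now increases
at speed $z_j$, the next event occurs after the time $\min_j\rho_j/z_j$, and
it adds the next increment of the process $Y_j$ that attains the minimum.
The state $0$ is absorbing. By induction and lack of memory, at each stage
the $\rho_j$ are, given the past, independent and exponential with
parameters $a_j$. So the solution is the Markov chain that makes the
transition $z\to z+\kappa-\delta_j$ at rate $z_ja_jp_j(\kappa)$, for
$j\in S$ and $\kappa\in\ZZ_+^S$. These are the transition rates of the type
counts. Hence the solution of \eqref{lamperti} has the law of
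$(Z(t))_{t\ge0}$ under $\PP^i$.

Now $\EE\big(Y_j(r)\big)=r\,\delta_j\sA$. If each $Y_j$ is replaced by its
mean, the sum in \eqref{lamperti} becomes $I(t)\sA$. The next theorem says
that this replacement is asymptotically correct.

\begin{thm}\label{growth}
Let $i\in S$. Then, $\PP^i$-almost surely on $\Surv$, as $t\to\infty$,
\begin{equation}\label{ode}
Z(t)=I(t)\sA+o\big(\|I(t)\|\big)
\end{equation}
and
\begin{equation}\label{malthus}
\frac1t\log|X(t)|\to\lambda .
\end{equation}
\end{thm}

\begin{rem}
The growth rate \eqref{malthus} is well known; see
\cite[Sec.~5.3]{GB}. For a single type, \eqref{ode} expresses the
familiar consistency of the estimator ``net increase over total time lived''
for $\lambda$; cf.\ \cite{K}. What matters here is that \eqref{ode} can be
proved first, with no knowledge of the size or composition of the population.
\end{rem}

\section{Proofs}

\subsection{Growth of the population}\label{sec:growth}

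\begin{proof}[Proof of Theorem \ref{growth}]
The assertions involve only the process $Z$, so we may assume
\eqref{lamperti}. By the strong law of large numbers,
$Y_j(r)/r\to\delta_j\sA$ almost surely as $r\to\infty$, and $Y_j$ is bounded
on bounded intervals. Thus, almost surely, for every $\eps>0$ there is a
$K<\infty$ with $\|Y_j(r)-r\,\delta_j\sA\|\le K+\eps r$ for all $r\ge0$ and
$j\in S$. Inserting $r=I_j(t)$ and summing over $j$ gives
\[
\|Z(t)-I(t)\sA\|\le1+|S|K+\eps\|I(t)\| .
\]
On $\Surv$ we have $\|I(t)\|\ge t$, and \eqref{ode} follows.

Put $J(t)=\ip{I(t),h}$. This function is continuous and piecewise linear,
with right derivative $J'(t)=\ip{Z(t),h}$. The ratios $J(t)/\|I(t)\|$ and
$J'(t)/|X(t)|$ lie between $\min_jh_j$ and $\max_jh_j$. Multiplying
\eqref{ode} by $h$ and using $\sA h=\lambda h$, we therefore obtain
\begin{equation}\label{logder}
J'(t)/J(t)\to\lambda .
\end{equation}
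Integration gives $t^{-1}\log J(t)\to\lambda$. Since $\lambda>0$,
\eqref{logder} then also gives $t^{-1}\log J'(t)\to\lambda$, which is
\eqref{malthus}.
\end{proof}

\subsection{Counting the atypical lineages}\label{sec:count}

We say that a function on $\Sigma$ \emph{depends on} an interval if it is
measurable with respect to the coordinates in that interval. Let
$\bmu_j=\bmu(\,\cdot\mid\omega(0)=j)$. The following many-to-one formula is
standard. In \cite{GB} it is a consequence of the size-biased tree, but it
needs only \eqref{mean}.

\begin{lem}\label{manytoone}
If $F\ge0$ depends on $[0,t)$, then
\[
\EE^i\Big(\sum_{x\in X(t)}F(\omega^{x,t})\,h_{\sigma(x)}\Big)
=e^{\lambda t}\,h_i\,\bmu_i(F).
\]
\end{lem}

\begin{proof}
Both sides are integrals of $F$ with respect to finite measures. So it
suffices to consider the indicator of
$\{\omega(t_1)=j_1,\dots,\omega(t_n)=j_n\}$, where
$0=t_0\le t_1\le\dots\le t_n<t$. Put $j_0=i$. By the branching property,
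\eqref{mean} and $\sA h=\lambda h$, the left side equals
\[
\Big(\prod_{k=1}^n\big(e^{(t_k-t_{k-1})\sA}\big)_{j_{k-1}j_k}\Big)\,
e^{\lambda(t-t_n)}\,h_{j_n}.
\]
By the identity in \eqref{htransform}, so does the right side.
\end{proof}

Call $f:\Sigma\to\RR$ \emph{local} if it is bounded and depends on
$[0,\ell)$ for some $\ell<\infty$, and let
\[
B_f(t)=\big|\{x\in X(t):R^x(t)(f)\ge0\}\big| .
\]

\begin{prop}\label{count}
If $f$ is local and $\bmu(f)<0$, then there is a constant $c>0$ such that,
$\PP^i$-almost surely, $B_f(t)\le e^{(\lambda-c)t}$ for all sufficiently
large real $t$.
\end{prop}

\begin{proof}
We may assume that $|f|\le1$. For a block length $b>\ell$ put
\[
F=\ell+\int_0^{b-\ell}f\circ\vartheta_s\,ds .
\]
This function is bounded, depends on $[0,b)$, and dominates
$\int_0^bf\circ\vartheta_s\,ds$. By \eqref{htransform},
\[
\bmu_j(f\circ\vartheta_s)=\sum_{k\in S}(e^{s\sG})_{jk}\,\bmu_k(f)\to\bmu(f)<0
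\qquad\text{as }s\to\infty,
\]
so we can fix $b$ such that $\bmu_j(F)<0$ for all $j$. Each of the functions
$\beta\mapsto\bmu_j(e^{\beta F})$ then has value $1$ and negative derivative
at $0$. Hence there are $\beta>0$ and $0<c<\lambda$ with
$\bmu_j(e^{\beta F})\le e^{-2cb}$ for all $j$. For $n\ge1$ the sum
$F_n=\sum_{k=0}^{n-1}F\circ\vartheta_{kb}$ depends on $[0,nb)$, and the
Markov property at the times $kb$ gives
\begin{equation}\label{chernoff}
\bmu_i\big(e^{\beta F_n}\big)\le e^{-2cnb}.
\end{equation}

Now let $nb\le t<(n+1)b$, $x\in X(t)$ and $y=x(nb)$. The paths
$\omega^{x,t}$ and $\omega^{y,nb}$ agree on $[0,nb)$, so
\[
t\,R^x(t)(f)=\int_0^tf(\vartheta_s\omega^{x,t})\,ds
\le F_n(\omega^{x,t})+b=F_n(\omega^{y,nb})+b .
\]
If $x$ is counted in $B_f(t)$, the right side is nonnegative. Grouping these
$x$ by their ancestor $y$, we find for all such $t$ that
\[
B_f(t)\le V_n:=\sum_{y\in X(nb)}e^{\beta(F_n(\omega^{y,nb})+b)}
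\max_{nb\le s\le(n+1)b}|X(y,s)| .
\]
By the branching property and \eqref{max}, the conditional mean of each
maximum, given the history up to time $nb$, is bounded by a constant.
Lemma~\ref{manytoone} and \eqref{chernoff} thus yield
$\EE^i(V_n)\le Ce^{(\lambda-2c)nb}$, with $C$ independent of $n$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely
$V_n\le e^{(\lambda-c)nb}$ for all large $n$. As $nb\le t$ and $c<\lambda$,
this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{evolution}]
The weak topology is generated by the integrals of bounded uniformly
continuous functions \cite[Theorem~II.6.1]{P}. So there are finitely many
such functions $g_1,\dots,g_m$ with $\bmu(g_k)<0$ and
\[
U\supset\{\bnu\in\cP_\Theta(\Sigma):\bnu(g_k)<0\text{ for all }k\}.
\]
We replace them by local ones. Choose $\eps>0$ with $\bmu(g_k)<-2\eps$ for
all $k$. Let $g_k^r(\omega)$ be the value of $g_k$ at the stopped path
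$s\mapsto\omega\big((-r)\vee(s\wedge r)\big)$. By \eqref{locality} we can fix
$r$ such that $|g_k^r-g_k|\le\eps$ everywhere, for all $k$. Then
$f_k=g_k^r\circ\vartheta_r+\eps$ is local, and shift invariance gives
\[
\bnu(g_k)\le\bnu(f_k)\le\bnu(g_k)+2\eps
\qquad\text{for all }\bnu\in\cP_\Theta(\Sigma).
\]
Consequently $\bmu(f_k)<0$ and
\[
\Gamma(t)\big(\cP_\Theta(\Sigma)\setminus U\big)
\le\frac1{|X(t)|}\sum_{k=1}^mB_{f_k}(t).
\]
Proposition~\ref{count} and \eqref{malthus} now give \eqref{rate}. Letting
$U$ run through a countable neighbourhood base of $\bmu$, we obtain
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{timeav}]
For $j\in S$ and rational $\eps>0$, the local functions
$f_\pm=\pm(\ind\{\omega(0)=j\}-\alpha_j)-\eps$ satisfy $\bmu(f_\pm)=-\eps$.
The number of $x\in X(t)$ with $|L^x_j(t)-\alpha_j|\ge\eps$ is
$B_{f_+}(t)+B_{f_-}(t)$. By Proposition~\ref{count} and \eqref{malthus},
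this is $o(|X(t)|)$ almost surely on $\Surv$.
\end{proof}

\subsection{Population averages}\label{sec:pop}

We first draw a further, purely deterministic, conclusion from \eqref{ode},
by the usual argument of Poincar\'e--Perron type for perturbed linear
equations. It includes the convergence of types, $Z(t)/|X(t)|\to\pi$, which
is Theorem~2.1(a) of \cite{GB}. Recall that $J(t)=\ip{I(t),h}$.

\begin{prop}\label{types}
$\PP^i$-almost surely on $\Surv$, as $t\to\infty$,
\[
J(t+u)/J(t)\to e^{\lambda u}\ \text{ for all }u>0,
\qquad\text{and}\qquad Z(t)/J(t)\to\lambda\pi .
\]
\end{prop}

\begin{proof}
The first claim follows by integrating \eqref{logder} over $[t,t+u]$. By
\eqref{ode} we have $I'=Z=I\sA+\Delta$ with $\Delta(t)=o(J(t))$, and so
\[
I(t+u)=I(t)\,e^{u\sA}+\int_0^u\Delta(t+s)\,e^{(u-s)\sA}\,ds .
\]
For fixed $u$ the integral is $o(J(t+u))$, because $J$ is increasing. The
vectors $v(t)=I(t)/J(t)$ are bounded and satisfy $\ip{v(t),h}=1$. Division by
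$J(t+u)$ therefore gives
\[
v(t+u)-\pi=v(t)\big(e^{-\lambda u}e^{u\sA}-h\pi\big)+o(1),
\]
where $h\pi$ is the matrix $(h_j\pi_k)_{j,k}$. Letting $t\to\infty$ and then
$u\to\infty$, we see from \eqref{PF} that $v(t)\to\pi$. Hence
$Z(t)/J(t)=v(t)\sA+o(1)\to\lambda\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{popav}]
By \eqref{mean} and $\pi\sA=\lambda\pi$, each $\alpha^u$ is a probability
vector, and $\alpha^u\to\alpha$ by \eqref{PF}. Since $A^u(t)$ is a probability
vector too, it is enough to show for fixed $j$ that, almost surely on $\Surv$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}A^u_j(t)\ge\alpha^u_j\qquad\text{for all }u>0.
\end{equation}
This reduction is taken from \cite{GB}, as is the idea of discarding the
ancestors that split within one step of a time grid. As only a lower bound is
required, we can also truncate, and then Chebyshev's inequality suffices.

For integers $m\ge1$ and $k\ge0$ let
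\[
\varphi_{k,m}=\ind\{\text{the founder is alive at time }1/m\}\cdot
\Big(m\wedge\min_{k/m\le s\le(k+2)/m}|X(s)|\Big).
\]
For each $y\in X_j(n/m)$, evaluate $\varphi_{k,m}$ on the population
$(X(y,n/m+s))_{s\ge0}$, and let $\Phi_n=\Phi_n^{k,m}$ be the sum of these
values. Given the history up to time $n/m$, the summands are independent,
lie in $[0,m]$, and have mean $\EE^j(\varphi_{k,m})$. Thus for $\eps>0$,
\[
\PP^i\Big(Z_j(n/m)\ge n^2,\ \Big|\frac{\Phi_n}{Z_j(n/m)}
-\EE^j(\varphi_{k,m})\Big|>\eps\Big)\le\frac{m^2}{\eps^2n^2}.
\]
By Proposition~\ref{types} and \eqref{malthus}, $Z_j$ grows exponentially,
almost surely on $\Surv$. The Borel--Cantelli lemma therefore shows that,
almost surely on $\Surv$,
\begin{equation}\label{cheb}
\lim_{n\to\infty}\Phi^{k,m}_n/Z_j(n/m)=\EE^j(\varphi_{k,m})
\qquad\text{for all $k$ and $m$.}
\end{equation}

Fix a realization for which \eqref{cheb} and the conclusions of
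Proposition~\ref{types} hold. Given $m$ and $0<u<t$, put
$k=\lfloor mu\rfloor$ and $n=\lfloor m(t-u)\rfloor$, so that
\[
k/m\le u\le t-n/m\le u+1/m\le(k+2)/m .
\]
Any $y$ that contributes to $\Phi_n$ is still alive at time $t-u$, and its
contribution is at most $|X(y,t)|$. Hence
\[
A^u_j(t)\ge\frac{\Phi_n}{|X(t)|}
\ge\frac{\Phi_n}{Z_j(n/m)}\cdot\frac{Z_j(n/m)}{J(n/m)}\cdot
\frac{J(n/m)}{J(n/m+u+1/m)}\cdot\frac{J(t)}{|X(t)|}.
\]
The four factors converge as $t\to\infty$, and we get
\[
\liminf_{t\to\infty}A^u_j(t)\ge
\EE^j(\varphi_{\lfloor mu\rfloor,m})\,\pi_j\,e^{-\lambda(u+1/m)} .
\]
Under $\PP^j$, almost surely no split occurs in some neighbourhood of the
times $0$ and $u$, so $\varphi_{\lfloor mu\rfloor,m}\to|X(u)|$ as
$m\to\infty$. Fatou's lemma now gives \eqref{lower}.
\end{proof}

\end{document}
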